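\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\BCI}{\mathsf{BCI}}
\newcommand{\Sel}{\mathit{Sel}}
\newcommand{\Start}{\mathit{Start}}
\newcommand{\Inv}{\mathcal{S}}
\newcommand{\num}[1]{[#1]}

\begin{document}
\title{Recognizing Single Axioms\\for Propositional Logics Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article shows that no algorithm decides whether a given formula is a \emph{single axiom} for classical propositional logic, with uniform substitution and modus ponens as the rules of proof.
This is the one-formula case of Tarski's problem of recognizing axiomatizations.
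The known solutions of that problem take finite sets of formulas as input and need a logic with weakening.
Both requirements are removed here.
The set of single axioms is $\Sigma_1$-complete for every finitely axiomatizable implicational logic containing $\BCI$, which includes relevant implication and the equivalential calculus.
The same holds for every finitely axiomatizable logic containing $\mathsf{BCK}$ in any language, and for the Sheffer stroke with Nicod's rule.
The proof packs finitely many axioms into one formula that unpacks itself without weakening, yet derives so little else that all its consequences can be confined to an explicit invariant.
\end{abstract}

\section{Introduction}

A \emph{single axiom} for a propositional logic is one formula from which uniform substitution and modus ponens derive exactly the theorems of that logic.
Single axioms have been sought for over a century, first by hand \cite{Nicod17,Lukasiewicz48,MeredithPrior63} and later with automated theorem provers.
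Candidates are confirmed by deriving a known axiom system from them, and are commonly refuted by finding a finite matrix.
Both searches can be difficult.
The status of the eleven-symbol formula XCB of the equivalential calculus stayed unsettled for about twenty-five years \cite{WUF02}.

Tarski asked in 1946 whether an algorithm can recognize the \emph{finite sets} of formulas that axiomatize classical propositional logic.
Linial and Post \cite{LinialPost49} announced that none can.
Kuznetsov \cite{Kuznetsov63} proved the corresponding result for every superintuitionistic calculus; see Zolin \cite{Zolin14} for a modern proof and the history.
The closest earlier result is due to Bokov \cite{Bokov16}, who extended undecidability to every calculus that contains the weakening axiom $x\to(y\to x)$.
These theorems do not settle the problem for inputs consisting of one formula.
Nor do they apply to logics without weakening, such as the equivalential calculus or relevant implication, even for finite sets.

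The goal of this article is to settle both cases, for which no earlier solution is known to the author.
It proves that the single axioms of $L$ form a $\Sigma_1$-complete set whenever $L$ is a finitely axiomatizable logic that contains $\BCI$ and is either purely implicational or contains weakening (Theorem~\ref{thm:undecidable}).
Consequently, completeness proofs for single axioms have no computable length bound, and finite matrices cannot refute all false candidates.

Combining several axioms into one is a classical idea.
Tarski showed that a finitely axiomatizable system has a single axiom if it contains weakening and a pairing formula \cite{LukasiewiczTarski30}.
Rezu\c{s} \cite{Rezus82} reconstructed this result in the $\lambda$-calculus and extended it to logics without weakening, using solvability of $\lambda$-terms to dispose of unwanted components.
The tuples used below, and the idea of erasing a component by applying it to identities, come from that line of work.
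Existence of a single axiom is not enough for a reduction, though.
The packed formula has to be \emph{incomplete} when a simulated machine runs forever.
The auxiliary formulas that open the tuple must, thus, be strong enough to extract arbitrary axioms and too weak to bypass the machine.
In particular, the axioms of $\BCI$ cannot be among them, since $L$ may be $\BCI$ itself.

The solution is to do all unpacking with \emph{plain} formulas, which are those that eventually just return one of their own antecedents.
After the calculi have been defined (Section~\ref{sec:calculi}), plain formulas are shown to suffice for packing any finite set of theorems (Section~\ref{sec:packing}).
Counter machines are then simulated by theorems of $\BCI$ (Section~\ref{sec:machines}).
Finally, one invariant covers all consequences of the packed machine, which proves undecidability (Section~\ref{sec:undecidability}).
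Appendix~\ref{app:proofs} contains the proofs of all lemmas.

\section{Propositional Calculi}\label{sec:calculi}

This section fixes the calculi under consideration and collects the few facts about $\BCI$ that are needed later.

\subsection{Syntax}

A \emph{language} is a finite set of connectives that includes the binary connective $\to$.
It is \emph{implicational} if it has no other connective.
Formulas are built from infinitely many variables, which are written in lower case.
Arrows associate to the right.
The formula $A\to B$ has \emph{antecedent} $A$ and \emph{consequent} $B$.
A formula \emph{ends in} $X$ if it has the form $Y_1\to\dots\to Y_k\to X$ for some $k\geq0$.
An \emph{identity} is a formula of the form
\[
E(X) ~=~ X\to X
\]
An \emph{instance} of $A$ results from simultaneously replacing variables of $A$ by formulas, each variable by the same formula everywhere.

\subsection{Derivability}

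\begin{definition}[Logic, single axiom]
Formula $A$ is \emph{derivable} from a set $\Gamma$, written $\Gamma\vdash A$, iff it can be obtained from $\Gamma$ by uniform substitution and modus ponens:
\[
\text{US}~~\frac{A}{A'}~~(A'\text{ an instance of }A)
\qquad\qquad
\text{MP}~~\frac{A\to B\qquad A}{B}
\]
A \emph{logic} is a set $L$ of formulas that is closed under US and MP.
The set $\Gamma$ \emph{axiomatizes} $L$ iff $L=\{A:\Gamma\vdash A\}$.
Formula $\varphi$ is a \emph{single axiom} for $L$ iff $\{\varphi\}$ axiomatizes $L$.
\end{definition}

The following formulas have their usual names from combinatory logic:
\begin{align*}
\ax B &= (y\to z)\to(x\to y)\to x\to z & \ax I &= x\to x\\
\ax C &= (x\to y\to z)\to y\to x\to z & \ax K &= x\to y\to x\\
\ax W &= (x\to x\to y)\to x\to y & \ax T &= x\to(x\to y)\to y
\end{align*}
The logic $\BCI$ is axiomatized by $\ax B,\ax C,\ax I$.

\begin{definition}[Eligible logic]
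A logic is \emph{eligible} iff it contains $\ax B,\ax C,\ax I$ and either its language is implicational or it contains $\ax K$.
\end{definition}

\begin{example}[Eligible logics]
Classical, intuitionistic, and infinite-valued \L{}ukasiewicz logic are eligible in their usual languages, as are their implicational fragments.
So are $\BCI$ and relevant implication $\mathsf{R}_\to$, which adds $\ax W$ to $\BCI$.
The equivalential calculus consists of the implicational formulas that are tautologies when $\to$ is read as the biconditional.
It is eligible, too.
All these logics are finitely axiomatizable.
\end{example}

For a given logic $L$, write $A\equiv B$ if both $A\to B$ and $B\to A$ belong to $L$.

\begin{lemma}[Basic theorems]\label{lem:basic}
Every logic $L$ containing $\ax B,\ax C,\ax I$ has the following properties.
\begin{enumerate}
\item $\ax T\in L$, and $\equiv$ is a congruence with respect to $\to$.
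\item If $A_1,\dots,A_k\in L$, then $(A_1\to\dots\to A_k\to W)\to W\in L$ for every formula $W$.
\item If $V$ ends in $X$ and $D\to E(X)\in L$, then $V\to D\to V\in L$.
\item $(E(X)\to E(X))\equiv E(X)$, and $(E(X)\to X)\equiv X$, and $(((X\to Q)\to Q)\to Q)\equiv(X\to Q)$.
\end{enumerate}
\end{lemma}

\section{Packing Axioms}\label{sec:packing}

This section turns finitely many theorems into one theorem that derives them all.
What matters for the sequel is the shape of the auxiliary formulas that this takes.

\begin{definition}[Tuple, plain formula]
The \emph{tuple} with \emph{entries} $A_1,\dots,A_k$ and \emph{target} $W$ is
\[
\langle A_1,\dots,A_k\rangle_W ~=~ (A_1\to\dots\to A_k\to W)\to W
\]
A formula is \emph{plain} iff it ends in a formula $X\to Y_1\to\dots\to Y_k\to X$ with $k\geq0$.
\end{definition}

\subsection{Erasable Formulas}

Extracting one entry of a tuple requires disposing of the others.
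Weakening disposes of any formula.
Without weakening, it is still possible to dispose of a formula that turns into an identity once it has been supplied with identities.

\begin{definition}[Blank, erasable formula]
An \emph{$X$-blank} of length $m$ is a formula of the form
\[
E(Y_1)\to\dots\to E(Y_m)\to E(X)
\]
Formula $A$ is \emph{$m$-erasable} iff, for every formula $X$, some instance of $A$ is an $X$-blank of length $m$.
\end{definition}

It is enough to check erasability when $X$ is a variable, because the other cases follow by substitution.
An $E(X)$-blank of length $m$ is also an $X$-blank of length $m+1$.
Hence, $m$-erasable formulas are $m'$-erasable for all $m'\geq m$.

\begin{example}[Erasability]\label{ex:erasable}
Formula $\ax B$ is $2$-erasable, since it has the instance $E(z)\to E(z)\to E(z)$.
Formula $\ax W$ is not $m$-erasable for any $m$, because neither $\ax W$ nor its antecedent has an identity as an instance.
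\end{example}

Fix $n\geq2$ and let $m=3n-1$.
With pairwise distinct variables $x$ and $y_{ij}$, define
\begin{align*}
D_i &= E(y_{i1})\to\dots\to E(y_{im})\to E(x) \qquad(1\leq i\leq 3n-2)\\
\Sel_n &= x\to D_1\to\dots\to D_{n-1}\to x\\
\Start_n &= D_n\to\dots\to D_{3n-2}\to\Sel_n
\end{align*}
The formula $\Start_n$ will be the first entry of an $n$-tuple.
When that tuple is applied to itself, $\Start_n$ receives $2n-1$ entries and has to erase all of them, including a copy of itself.
This is not circular, because the length of blank that $\Start_n$ needs depends only on the number of its antecedents and not on their size.

\begin{lemma}[Starter]\label{lem:starter}
$\Start_n$ is a plain theorem of $\BCI$.
Both $\Sel_n$ and $\Start_n$ are $m$-erasable.
\end{lemma}

\begin{lemma}[Unpacking]\label{lem:unpack}
Let $A_1=\Start_n$ and let $A_2,\dots,A_n$ be $m$-erasable.
Assume that no two of these formulas share a variable and that $w$ occurs in none of them.
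Then $\langle A_1,\dots,A_n\rangle_w\vdash A_j$ for all $j$.
\end{lemma}

\subsection{Arbitrary Formulas}

By Example~\ref{ex:erasable}, not every axiom is erasable.
An arbitrary axiom is, therefore, paired with a second formula that cancels it.
Opening such a pair takes the following four \emph{tools}, where $e=E(z)$:
\begin{align*}
G_0 &= x\to x &
G_1 &= x\to(y\to e)\to(x\to y)\to e\\
G_2 &= (x\to E(y))\to y\to x\to y &
G_3 &= (x\to E(y))\to x\to E(v\to y)
\end{align*}
An \emph{$e$-form} is a formula built from $e$ by $\to$ alone.

\begin{lemma}[Tools]\label{lem:tools}
The tools are plain, $4$-erasable theorems of $\BCI$.
For every $e$-form $F$, both $F$ and $F\to e$ are derivable from the tools.
\end{lemma}

\begin{lemma}[Wrapping]\label{lem:wrap}
Let $L$ be eligible.
From any formula $A$ one can compute a plain $D\in L$ with at most two variables such that, for a new variable $w$, the pair $\langle D,A\rangle_w$ is $1$-erasable and $A$ is derivable from this pair together with the tools.
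\end{lemma}

\begin{theorem}[Packing]\label{thm:packing}
Let $L$ be eligible.
From any finite $\Delta\subseteq L$ one can compute a formula $\Phi(\Delta)\in L$ that derives every member of $\Delta$.
It is a tuple with $|\Delta|+5$ entries.
Each entry is either plain or a pair $\langle D,A\rangle_w$ in which $D$ is plain and $A$ is a member of $\Delta$ up to renaming of variables.
\end{theorem}
\begin{proof}
Let $n=|\Delta|+5$.
The entries are $\Start_n$, the four tools, and the pair from Lemma~\ref{lem:wrap} for each $A\in\Delta$.
Rename their variables apart and use a new variable as target.
All entries belong to $L$ by Lemmas~\ref{lem:starter}, \ref{lem:tools}, \ref{lem:wrap} and~\ref{lem:basic}(2).
Thus, $\Phi(\Delta)\in L$ by Lemma~\ref{lem:basic}(2).
All entries are $(3n-1)$-erasable, so they are derivable from $\Phi(\Delta)$ by Lemma~\ref{lem:unpack}.
Lemma~\ref{lem:wrap} then derives every member of $\Delta$.
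\end{proof}

\section{Counter Machine Axioms}\label{sec:machines}

This section represents the configurations of a machine by formulas that are all equivalent to one given formula $Q$.
Every step of the machine then is a theorem of $\BCI$, and halting releases $Q$.

A \emph{two-counter machine} has finitely many labels $0,1,\dots,h$.
Label $0$ is the halting label.
Every other label carries one instruction for one of the two counters.
The instruction $\mathrm{inc}(j)$ increments the counter and goes to $j$.
The instruction $\mathrm{dec}(j,k)$ goes to $j$ if the counter is zero, and otherwise decrements it and goes to $k$.
A \emph{configuration} $s=(i,a,b)$ consists of a label and the values of the counters.

By Minsky's theorem \cite[Ch.~14]{Minsky67}, there is a machine for which
\[
H ~=~ \{a\in\mathbb N : \text{the run from }(1,a,0)\text{ reaches label }0\}
\]
is $\Sigma_1$-complete under many-one reductions.
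Fix such a machine.
After adding two final loops, it can be assumed to empty both counters before it halts.

\begin{definition}[Codes]
For a formula $Q$, abbreviate $X\to Q$ by $\neg_QX$.
The \emph{numeral} for $a\in\mathbb N$ is $\num{a}_Q=\neg_Q^{2a+1}Q$.
For a label $i$ and formulas $A,B$, the \emph{state formula} $d_Q(i,A,B)$ and its \emph{code} are
\[
d_Q(i,A,B) = \num{i}_Q\to A\to B\to E(Q)
\qquad\qquad
c_Q(i,A,B) = \neg_Q\neg_Q\neg_Q\,d_Q(i,A,B)
\]
The code of a configuration $s=(i,a,b)$ is $c_Q(s)=c_Q(i,\num{a}_Q,\num{b}_Q)$.
\end{definition}

Figure~\ref{fig:machine} lists the \emph{transition axioms} for an instruction at label $i$ that acts on the first counter, as well as the \emph{halting axiom}.
For instructions on the second counter, the last two arguments of $c_q$ are exchanged.
These are finitely many concrete formulas in the variables $q,x,y$.

\begin{figure}[tb]
\[
\begin{array}{@{}l@{\qquad}r@{~\to~}l@{}}
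\mathrm{inc}(j) & c_q(i,\neg x,\neg y) & c_q(j,\neg\neg\neg x,\neg y)\\[2pt]
\mathrm{dec}(j,k)\text{, counter zero} & c_q(i,\neg q,\neg y) & c_q(j,\neg q,\neg y)\\[2pt]
\mathrm{dec}(j,k)\text{, counter positive} & c_q(i,\neg\neg\neg x,\neg y) & c_q(k,\neg x,\neg y)\\[2pt]
\text{halting} & c_q(0,\neg q,\neg q) & q
\end{array}
\]
\caption{Transition axioms and halting axiom, where $\neg$ stands for $\neg_q$}
\label{fig:machine}
\end{figure}

The counters appear as $\neg x$ and $\neg y$, rather than as bare variables, because triple negation is equivalent to single negation in $\BCI$.

\begin{lemma}[Validity]\label{lem:validity}
The transition axioms and the halting axiom are theorems of $\BCI$.
In every logic containing $\ax B,\ax C,\ax I$, the equivalence $c_Q(s)\equiv Q$ holds for all formulas $Q$ and configurations $s$.
\end{lemma}

Substitution cannot make these axioms take a wrong step, whatever it substitutes for $q$.

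\begin{lemma}[Simulation]\label{lem:simulation}
Let $s$ be a configuration and $Q,B$ formulas.
\begin{enumerate}
\item $c_Q(s)\to B$ is an instance of a transition axiom iff $s$ has a successor $s'$ and $B=c_Q(s')$.
\item $c_Q(s)\to B$ is an instance of the halting axiom iff $s=(0,0,0)$ and $B=Q$.
\end{enumerate}
\end{lemma}

\section{Undecidability}\label{sec:undecidability}

Let $L$ be eligible and $\Gamma\subseteq L$ finite.
For $a\in\mathbb N$, write $s_a=(1,a,0)$.
Let $\Delta_a$ consist of the transition axioms, the halting axiom, and the codes $c_Q(s_a)$ for all $Q\in\Gamma$.
Then $\Delta_a\subseteq L$ by Lemma~\ref{lem:validity}.
The candidate single axiom is
\[
\varphi_a ~=~ \Phi(\Delta_a)
\]
It remains to limit what $\varphi_a$ derives when the machine does not halt.

\subsection{Invariant}

\begin{definition}[Invariant]\label{def:invariant}
$\Inv_a$ is the least set of formulas that contains
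\begin{enumerate}
\item[(S1)] all formulas $X\to Y_1\to\dots\to Y_k\to X$ with $k\geq0$,
\item[(S2)] all formulas $Y\to X$ with $X\in\Inv_a$,
\item[(S3)] all tuples $\langle A_1,\dots,A_k\rangle_W$ with $k\geq2$ and $A_1,\dots,A_k\in\Inv_a$,
\item[(S4)] all codes $c_Q(s)$ where $Q$ is any formula and $s$ is reachable from $s_a$,
\item[(S5)] all instances of the transition axioms and of the halting axiom.
\end{enumerate}
\end{definition}

All members of $\Inv_a$ are implications.
By (S1) and (S2), $\Inv_a$ contains every plain formula and every formula that ends in a member of $\Inv_a$.
It is deliberately generous and need not be a subset of $L$.
The restriction $k\geq2$ in (S3) is essential, since codes are tuples with a single entry.
It keeps the packing mechanism from producing codes or their antecedents.

\begin{lemma}[Separation]\label{lem:separation}
Let $Q\notin\Inv_a$ and let $d=d_Q(i,A,B)$ for any label $i$ and formulas $A,B$.
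\begin{enumerate}
\item If $\neg_Q\neg_QG\in\Inv_a$, then $G$ is an implication with consequent $Q$.
\item $\neg_Q\neg_Qd\notin\Inv_a$.
\item If $\neg_Q\neg_Q\neg_Qd\in\Inv_a$, then this formula is $c_Q(s)$ for some $s$ reachable from $s_a$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Closure]\label{lem:closure}
If $a\notin H$, then $\Inv_a$ is closed under US and MP, contains $\varphi_a$, and does not contain $\ax T$.
\end{lemma}

\subsection{Single Axioms}

\begin{theorem}[Reduction]\label{thm:reduction}
Let $L$ be eligible and $\Gamma\subseteq L$ finite.
The formulas $\varphi_a$ are computable from $a$ and belong to $L$.
If $a\in H$, then $\varphi_a\vdash Q$ for all $Q\in\Gamma$.
If $a\notin H$, then $\varphi_a\nvdash\ax T$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:packing}, $\varphi_a$ is computable, belongs to $L$, and derives all of $\Delta_a$.
Let $a\in H$ and $Q\in\Gamma$.
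Starting from $c_Q(s_a)$, Lemma~\ref{lem:simulation}(1) and MP derive the code $c_Q(s)$ of every configuration $s$ on the run.
The last one is $(0,0,0)$, so Lemma~\ref{lem:simulation}(2) and MP derive $Q$.
If $a\notin H$, then everything derivable from $\varphi_a$ lies in $\Inv_a$ by Lemma~\ref{lem:closure}, and $\ax T$ does not.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:undecidable}
For every finitely axiomatizable eligible logic $L$, the set of single axioms for $L$ is $\Sigma_1$-complete.
There is a number $N$, depending on $L$, such that it remains $\Sigma_1$-hard when the input is guaranteed to be a theorem of $L$ with at most $N$ variables.
\end{theorem}
\begin{proof}
Let the finite set $\Gamma$ axiomatize $L$.
Formula $\varphi$ is a single axiom for $L$ iff $\Gamma\vdash\varphi$ and $\varphi\vdash Q$ for all $Q\in\Gamma$, which is a $\Sigma_1$ condition.
Since $\ax T\in L$, Theorem~\ref{thm:reduction} shows that $\varphi_a$ is a single axiom for $L$ iff $a\in H$.
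Neither the number of formulas in $\Delta_a$ nor their variables depend on $a$, so the number of variables in $\varphi_a$ is bounded.
\end{proof}

A single formula is a special case of a finite set.
Theorem~\ref{thm:undecidable}, thus, also shows that recognizing finite axiomatizations is undecidable for $\BCI$, for $\mathsf R_\to$, and for the equivalential calculus, none of which contains $\ax K$.

\subsection{Consequences}

Theorem~\ref{thm:undecidable} limits both of the usual ways of investigating a candidate.
A \emph{finite matrix} is a finite algebra for the language together with a set of designated values that is closed under modus ponens.
It \emph{refutes} a candidate $\varphi$ if it validates $\varphi$ but not all of $L$.

\begin{corollary}[Long proofs, no finite refutations]
Let $L$ be eligible and axiomatized by the finite set $\Gamma$.
\begin{enumerate}
\item No computable function of the length of a single axiom for $L$ bounds the number of symbols needed to derive $\Gamma$ from it.
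\item Some theorem of $L$ is not a single axiom for $L$, yet no finite matrix refutes it.
\end{enumerate}
\end{corollary}
\begin{proof}
A bound as in (1) would decide $H$ by a finite search for derivations from $\varphi_a$, up to renaming of variables.
For (2), a finite matrix validates $L$ iff it validates $\Gamma$, so the set of refuted candidates is recursively enumerable.
It contains no $\varphi_a$ with $a\in H$.
If it contained all $\varphi_a$ with $a\notin H$, then the complement of $H$ would be recursively enumerable.
\end{proof}

The argument also applies when implication is a defined connective.
Nicod's calculus has the Sheffer stroke $|$ as its only connective.
Its rules are US and \emph{Nicod's rule}, which infers $C$ from $A$ and $A|(B|C)$.
Nicod \cite{Nicod17} gave one tautology from which these rules derive all tautologies.

\begin{corollary}[Sheffer stroke]
The set of formulas from which US and Nicod's rule derive exactly the tautologies is $\Sigma_1$-complete.
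\end{corollary}
\begin{proof}
Define $A\to B$ as $A|(B|B)$.
Such a formula determines $A$ and $B$, is longer than both, and is not a variable, and its formation commutes with substitution.
For logics containing $\ax K$, no other syntactic property of $\to$ has been used.
Let $L$ be the set of tautologies and let $\Gamma$ consist of Nicod's axiom.
MP is a special case of Nicod's rule.
So, for $a\in H$, the tautology $\varphi_a$ derives Nicod's axiom and, thus, exactly the tautologies.
Every member of $\Inv_a$ has the form $A|(B|B)$, so Nicod's rule coincides with MP on $\Inv_a$.
Hence, for $a\notin H$, the tautology $\ax T$ is still not derivable from $\varphi_a$.
Membership in $\Sigma_1$ follows as in Theorem~\ref{thm:undecidable}.
\end{proof}

\section{Conclusions}

Tarski's problem of recognizing axiomatizations remains undecidable when the axiomatization is a single formula, and weakening is not needed for that.
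The key is that plain formulas suffice to open a tuple of arbitrary axioms, while their consequences are simple enough to be kept apart from the codes of a machine.
The result covers classical and intuitionistic logic, all finitely axiomatizable implicational extensions of $\BCI$, and Nicod's calculus.

It does not cover logics without the permutation axiom $\ax C$, such as entailment and ticket entailment, or logics that have further connectives but lack weakening.
The least number of variables for which the problem is undecidable is not determined here either.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\begin{enumerate}
\item Applying $\ax C$ to the identity $(x\to y)\to x\to y$ gives $\ax T$.
By $\ax B$, provable implication is transitive and $\to$ is monotone in its consequent.
Applying $\ax C$ to $\ax B$ gives $(x\to y)\to(y\to z)\to x\to z$, so $\to$ is antitone in its antecedent.
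Hence, $\equiv$ is a congruence.

\item By $\ax T$ and MP, $(A_j\to V)\to V\in L$ for all $j$ and $V$.
The claim follows by transitivity.

\item Every formula $E(Y)\to E(U\to Y)$ is an instance of $\ax B$.
Since $V$ ends in $X$, transitivity gives $D\to V\to V\in L$.
Now apply $\ax C$.

\item $E(X)\to E(X)\to E(X)$ is an instance of $\ax B$, and $X\to E(X)\to X$ is an instance of $\ax T$.
The converses $(E(X)\to E(X))\to E(X)$ and $(E(X)\to X)\to X$ hold by (2).
In the last equivalence, the implication from right to left is an instance of $\ax T$.
The other one follows from $X\to(X\to Q)\to Q$ by antitonicity.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:starter}]
$\Start_n$ is plain because it ends in $\Sel_n$.
By Lemma~\ref{lem:basic}(2), $D_i\to E(x)$ is a theorem of $\BCI$.
By Lemma~\ref{lem:basic}(3), so is $V\to D_i\to V$ for every $V$ that ends in $x$.
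Transitivity yields $\Sel_n$.
Since $\Sel_n$ ends in $x$, repeated use of MP then yields $\Start_n$.

For erasability, substitute $E(z)$ for $x$.
If $R$ is an identity, then a suitable substitution for $y$ makes $E(y)\to R$ the identity $E(R)$.
Choosing the substitutes for $y_{im},\dots,y_{i1}$ in this order, thus, makes each $D_i$ an identity.
This turns $\Sel_n$ into a $z$-blank of length $n\leq m$.
It turns $\Start_n$ into a $z$-blank of length $(2n-1)+n=m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unpack}]
Let $\Phi=\langle A_1,\dots,A_n\rangle_w$.
All blanks in this proof have length $m$.
Since the entries and the target have disjoint variables, they can be instantiated independently.
That is, $\langle A_1',\dots,A_n'\rangle_W$ is an instance of $\Phi$ whenever each $A_i'$ is an instance of $A_i$.

\emph{Step 1: $\Phi\vdash\Sel_n$.}
For each $i$, choose an instance $A_i^\circ$ of $A_i$ that is an $x$-blank, which is possible for $i=1$ by Lemma~\ref{lem:starter}.
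Let
\[
W = A_2^\circ\to\dots\to A_n^\circ\to\Sel_n
\qquad\qquad
N = A_1^\circ\to\dots\to A_n^\circ\to W
\]
Then $N$ consists of $2n-1$ many $x$-blanks in front of $\Sel_n$, so it is an instance of $A_1=\Start_n$.
Consequently, both of the following are instances of $\Phi$:
\[
\langle A_1^\circ,\dots,A_n^\circ\rangle_W ~=~ N\to W
\qquad\qquad
\langle N,A_2^\circ,\dots,A_n^\circ\rangle_{\Sel_n} ~=~ (N\to W)\to\Sel_n
\]
MP derives $\Sel_n$.

\emph{Step 2: $\Phi\vdash A_j$.}
For every formula $X$ and all $X$-blanks $B_1,\dots,B_{n-1}$, the formula
\begin{equation}\label{eq:select}
X\to B_1\to\dots\to B_{n-1}\to X
\end{equation}
is an instance of $\Sel_n$, so it is derivable.
As $\Sel_n$ is $m$-erasable, there also is a derivable $X$-blank $B_X$ for every $X$.

For each $i>j$, choose an instance $A_i'$ of $A_i$ that is an $A_j$-blank.
Let
\[
W_j = \underbrace{B_{A_j}\to\dots\to B_{A_j}}_{j-1}\to A_j
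\qquad\qquad
V = A_j\to A_{j+1}'\to\dots\to A_n'\to W_j
\]
Then $V$ has the form \eqref{eq:select}, so it is derivable.
For each $i<j$, choose an instance $A_i'$ of $A_i$ that is a $V$-blank.
Use \eqref{eq:select} with $X=V$, taking as blanks $n-j$ copies of $B_V$ followed by $A_1',\dots,A_{j-1}'$.
Detaching $V$ and the copies of $B_V$ by MP derives
\[
A_1'\to\dots\to A_{j-1}'\to A_j\to A_{j+1}'\to\dots\to A_n'\to W_j
\]
This is the antecedent of an instance of $\Phi$ with target $W_j$, so $W_j$ is derivable.
Detaching the copies of $B_{A_j}$ derives $A_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
$G_0$, $G_1$, $G_3$ end in identities and $G_2$ ends in $y\to x\to y$, so all are plain.

$G_0$ is $\ax I$ and $G_2$ is an instance of $\ax C$.
Applying $\ax B$ to its own instance $E(y)\to E(v\to y)$ gives $G_3$.
The formula $((x\to y)\to y)\to(y\to e)\to(x\to y)\to e$ results from applying $\ax C$ to an instance of $\ax B$.
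It combines with $\ax T$ by transitivity to $G_1$.

$G_0$ is $0$-erasable.
The other tools have the following $z$-blanks as instances:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
G_1: & x=y=e & e\to E(e)\to E(e)\to e\\
G_2: & x=E(e),~y=e & E(E(e))\to e\to E(e)\to e\\
G_3: & x=E(e),~y=v=e & E(E(e))\to E(e)\to E(e)\to e\to e
\end{array}
\]
Their lengths are $3$, $3$, and $4$.

The last claim is proved by induction on the $e$-form $F$.
If $F=e$, then $F$ and $F\to e$ are instances of $G_0$.
Let $F=X\to Y$ for $e$-forms $X,Y$.
By induction hypothesis, $X$, $Y$, $X\to e$, and $Y\to e$ are derivable.
From $X$ and $Y\to e$, tool $G_1$ derives $F\to e$.
Since $Y$ ends in $z$ and $X\to e$ is $X\to E(z)$, repeated use of $G_3$ derives $X\to E(Y)$.
From this and $Y$, tool $G_2$ derives $X\to Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wrap}]
Choose distinct variables $z,u,w$ that do not occur in $A$, and let $e=E(z)$.
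If the language is implicational, let $U$ result from $A$ by replacing every variable by $e$.
Otherwise, let $U=u$.
In either case, $D=U\to e$ is plain and has at most two variables.
It belongs to $L$: in the first case by Lemma~\ref{lem:tools}, since it is an $e$-form, and in the second case by $\ax K$ and $\ax I$.
The pair is
\[
\langle D,A\rangle_w ~=~ \big((U\to e)\to(A\to w)\big)\to w
\]

Substitute $e$ for $w$.
In the first case, also substitute $e$ for all variables of $A$, and in the second case substitute $A$ for $u$.
This makes the antecedent of the pair an identity and its consequent $e$.
The result is a $z$-blank of length $1$, so the pair is $1$-erasable.

To derive $A$, let $F$ be the $e$-form that results from $D$ by substituting $e$ for $u$, if $u$ occurs.
By Lemma~\ref{lem:tools}, $F\to e$ is derivable from the tools.
Substituting $A$ for $z$ in it gives a derivable formula $F'\to A\to A$.
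The pair has the instance $(F'\to A\to A)\to A$, obtained by substituting $A$ for $z$ and $w$ and $E(A)$ for $u$, which leaves its entry $A$ unchanged.
MP derives $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:validity}]
By Lemma~\ref{lem:basic}(4), $\neg_Q\neg_Q\neg_QX\equiv\neg_QX$ for all $X$.
In particular, every numeral is equivalent to $\num{0}_Q=E(Q)$.
By congruence, the two sides of each transition axiom are equivalent.

For a configuration $s=(i,a,b)$, congruence and Lemma~\ref{lem:basic}(4) give
\[
d_Q(i,\num{a}_Q,\num{b}_Q) ~\equiv~ \big(E(Q)\to E(Q)\to E(Q)\to E(Q)\big) ~\equiv~ E(Q)
\]
Hence, $c_Q(s)\equiv\neg_Q\neg_Q\neg_QE(Q)\equiv(E(Q)\to Q)\equiv Q$.
The halting axiom is one direction of this equivalence for $Q=q$ and $s=(0,0,0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
A code determines the formula $Q$ as its consequent.
Any substitution that turns the antecedent of an axiom in Fig.~\ref{fig:machine} into $c_Q(s)$, thus, replaces $q$ by $Q$.
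Distinct numerals over $Q$ have distinct lengths, so the axiom must belong to the label of $s$.
The patterns for the counters match as follows.
\begin{itemize}
\item Every numeral $\num{a}_Q$ is $\neg_QX$ for exactly one $X$, and then $\neg_Q\neg_Q\neg_QX=\num{a+1}_Q$.
\item $\num{a}_Q=\neg_QQ$ iff $a=0$.
\item $\num{a}_Q=\neg_Q\neg_Q\neg_QX$ for some $X$ iff $a>0$, because $\neg_Q\neg_QX$ is longer than $Q$.
In that case, $\neg_QX=\num{a-1}_Q$.
\end{itemize}
If the label of $s$ is not $0$, exactly one transition axiom matches, and the consequent of its instance is the code of the successor of $s$.
If the label is $0$, no transition axiom matches.
The halting axiom matches iff $s=(0,0,0)$, and then its consequent becomes $Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Write $\neg$ for $\neg_Q$.
Suppose $\neg\neg G=(G\to Q)\to Q$ belongs to $\Inv_a$, and consider the clause of Definition~\ref{def:invariant} that puts it there.
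\begin{itemize}
\item (S1) would make $G\to Q$ a subformula of $Q$, which is impossible.
\item (S2) would require $Q\in\Inv_a$.
\item (S3) would give $G\to Q=A_1\to\dots\to A_k\to Q$ with $k\geq2$.
Then $Q=A_2\to\dots\to A_k\to Q$, which is impossible.
\item In case (S4), $\neg\neg G=c_{Q'}(s)$ for a reachable $s$.
Comparing consequents gives $Q'=Q$.
Thus, $G=\neg d'$ for a state formula $d'$ over $Q$.
\item In case (S5), the antecedent $G\to Q$ is a code over some $Q'$.
Comparing consequents again gives $Q'=Q$.
Thus, $G=\neg\neg d'$ for a state formula $d'$ over $Q$.
\end{itemize}
In both possible cases, $G$ has consequent $Q$, which proves (1).
The consequent of $d$ is $A\to B\to E(Q)$, which is longer than $Q$.
So (2) follows from (1).
For (3), take $G=\neg d$.
Case (S5) would give $d=\neg d'$, although the consequent of $d$ is not $Q$.
That leaves case (S4), as claimed.
\end{proof}

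\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $a\notin H$.

\emph{Closure under US} follows by induction on Definition~\ref{def:invariant}.
For (S4), note that every instance of $c_Q(s)$ is $c_{Q'}(s)$ for an instance $Q'$ of $Q$.

\emph{Closure under MP.}
Let $A\to B\in\Inv_a$ and $A\in\Inv_a$.
The proof of $B\in\Inv_a$ is by induction on the length of $A\to B$, with one case for each clause that can put $A\to B$ into $\Inv_a$.
\begin{itemize}
\item[(S1)] Here $B$ ends in $A$, so $B\in\Inv_a$ by repeated use of (S2).

\item[(S2)] Here $B\in\Inv_a$ by assumption.

\item[(S3)] Here $A=A_1\to\dots\to A_k\to B$ with all $A_j\in\Inv_a$.
Each formula $A_j\to\dots\to A_k\to B$ is shorter than $A\to B$.
The induction hypothesis, thus, detaches $A_1,\dots,A_k$ from $A$ one after the other.

\item[(S4)] Here $A=\neg_B\neg_Bd$ for a state formula $d$ over $B$.
If $B\notin\Inv_a$, then $A\notin\Inv_a$ by Lemma~\ref{lem:separation}(2), a contradiction.

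\item[(S5)] Let $Q$ be the formula substituted for $q$.
Then $A$ is a code over $Q$ and $B$ ends in $Q$.
If $Q\in\Inv_a$, then $B\in\Inv_a$.
Otherwise, $A=c_Q(s)$ for a reachable $s$ by Lemma~\ref{lem:separation}(3).
Since $a\notin H$, the label of $s$ is not $0$.
By Lemma~\ref{lem:simulation}, $A\to B$ then is an instance of a transition axiom and $B=c_Q(s')$ for the successor $s'$ of $s$.
Hence, $B\in\Inv_a$ by (S4).
\end{itemize}

\emph{Membership of $\varphi_a$.}
All formulas of $\Delta_a$ and their renamings belong to $\Inv_a$ by (S4) and (S5), and so do all plain formulas.
By Theorem~\ref{thm:packing} and (S3), every entry of $\varphi_a$ belongs to $\Inv_a$.
Another use of (S3) gives $\varphi_a\in\Inv_a$.

\emph{Nonmembership of $\ax T=x\to(x\to y)\to y$.}
Clause (S1) does not apply, because $(x\to y)\to y$ does not end in $x$.
Clauses (S3)--(S5) do not apply, because the antecedent of $\ax T$ is a variable.
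Clause (S2) would require $\neg_y\neg_yx\in\Inv_a$.
But $y\notin\Inv_a$, since all members of $\Inv_a$ are implications, so Lemma~\ref{lem:separation}(1) would make the variable $x$ an implication.
Thus, $\ax T\notin\Inv_a$.
\end{proof}

\end{document}
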